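# Small semisimple classes and a product of roots

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be an almost simple, simply connected algebraic group over an algebraically closed field whose characteristic is $0$ or a good prime for $G$. Fix a Borel subgroup $B$ and a maximal torus $T\subset B$, with Weyl group $W$. Let $C$ be an elliptic conjugacy class of $W$, let $d_C$ be the minimal length of its elements, and let $w\in C$ have length $d_C$. Lusztig [L2, 0.2, 0.7] proved the following.

(a) *Whether a conjugacy class of $G$ meets $BwB$ does not depend on the choice of $w$.*

(b) *If the class of $g$ meets $BwB$, the centralizer $Z(g)$ has dimension at most $d_C$. Equality holds for exactly one unipotent class $\gamma_C$ meeting $BwB$.*

A class which meets $BwB$ and gives equality in (b) is called *$C$-small*. In [L3] Lusztig showed that, with one exception, there are also semisimple $C$-small classes, and that their centralizers determine the Springer representation of $\gamma_C$. We give a short proof of this theorem.

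**0.2.** We write $U$ for the unipotent radical of $B$, $\Phi$ for the set of roots, $\Phi^+$ for the roots of $U$, and $r=\dim T$. Put $\mathcal B=G/B$ and $\mathcal B_g=\{xB;\ x^{-1}gx\in B\}$. Cohomology has coefficients in $\mathbf Q_l$, with $l$ invertible in the ground field, and Tate twists are ignored. For a unipotent class $\gamma$, let $\rho_\gamma$ be the Springer representation attached to $\gamma$ and the constant local system. As in [L1], the regular class gives the unit representation.

**0.3.** Let $S=\bigoplus_d S^d$ be the symmetric algebra of $X^*(T)\otimes\mathbf Q_l$. For a root subsystem $\Psi\subset\Phi$ with Weyl group $W_\Psi$, set
$$\nu_\Psi=|\Psi\cap\Phi^+|,\qquad P_\Psi=\prod_{\alpha\in\Psi\cap\Phi^+}\alpha\ \in S^{\nu_\Psi}.$$
By Macdonald's theorem ([Ma], [Ca, 11.2]), the $W$-translates of $P_\Psi$ span an irreducible module $E_\Psi$, which occurs once in $S^{\nu_\Psi}$ and in no lower degree. This is the module $j_{W_\Psi}^W(\mathrm{sgn})$.

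For $t\in T$ let $\Phi_t=\{\alpha\in\Phi;\ \alpha(t)=1\}$, and write $W_t,\nu_t,P_t,E_t$ for the objects attached to $\Phi_t$. We have $\dim Z(t)=r+2\nu_t$.

**0.4.** Let $\Delta$ consist of the simple roots and the lowest root. For $K\subsetneq\Delta$ let $\Phi_K$ be the subsystem with base $K$; the notation $W_K,\nu_K,P_K,E_K$ refers to it. Let $\mathcal S_K$ be the set of conjugacy classes of the elements $t\in T$ with $\Phi_t=\Phi_K$. This set is nonempty because the characteristic is good [MS].

**Theorem 0.5** (Lusztig [L3, 0.6]). *Let $C$ be an elliptic class of $W$. Exclude the case where $G$ has type $E_8$ and $C$ has characteristic polynomial $(X+1)(X^2+1)^2(X^3+1)$ on the reflection representation. Then some $K\subsetneq\Delta$ has the following two properties:*

(i) *every class in $\mathcal S_K$ is $C$-small;*

(ii) *$\rho_{\gamma_C}\cong j_{W_K}^W(\mathrm{sgn})$.*

*In the excluded case no $K$ satisfies* (i), *and no $K$ satisfies* (ii).

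In [L3] the two properties are established separately. Property (i) is proved by explicit constructions with flags for classical groups. For exceptional groups it is proved by a computer count of points, using Hecke algebra characters and the nonabelian Fourier transform, followed by an argument with character sheaves. We replace all of this by a uniform proof that (ii) implies (i).

**Theorem 0.6.** *If $t\in T$ and $\rho_{\gamma_C}\cong E_t$, then the class of $t$ is $C$-small.*

The proof is in §1, and the idea is as follows. In the fibre of the Grothendieck resolution over $t$, the semisimple elements form a cycle of class $P_t$. If the class of $t$ misses $BwB$, then $P_t$ vanishes on the part of that fibre which lies over $BwB$. This vanishing persists when we move to the fibre over $1$, where it contradicts Springer's construction of $\rho_{\gamma_C}$.

It then remains to find $K$ satisfying (ii). For classical groups (§2) this comes down to a Laplace expansion. For exceptional groups (§3) it is immediate for the 30 even classes $\gamma_C$, and the other 28 cases are read from published tables of $j$-induction. Like [L3], we take the list of the classes $\gamma_C$ from [L2], where it was found by computer in the exceptional types. We make no further machine computation, and we use no result of [L3].

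**0.7.** Theorem 0.6 is also a case of the description of strata in [L5, 5.2]. That description is checked by computer for exceptional groups (see [Mi, §7]) and is announced in [L5] for classical groups. The point counting method has recently been extended to braids in [KW].

The closest precedent for our argument is Mellit's work [Me] on character varieties for $GL_n$. He uses cells which are products with a torus to show that cohomology is locally constant in the eigenvalues, and he recovers a scalar monodromy from the sign component of a Springer action. Our 1.3 is his local constancy argument, and in 1.4 a cycle class takes the place of the sign component. The smoothness in 1.2 is a form of the transversality studied in [HL]; compare also [L2, §5]. Varieties closely related to our $Y_1$ appear in [Tr].

## 1. Meeting a Bruhat cell

**1.1.** By a theorem of Geck and Michel [GM], proved without cases in [HN], the class $C$ contains an element $w$ of minimal length with the following property. In the braid monoid, some power of $w$ equals $w_{I_1}^2\cdots w_{I_k}^2$, where $I_1\supset\dots\supset I_k$ are sets of simple reflections and $w_I$ is the longest element generated by $I$. As $C$ is elliptic, $w$ involves every simple reflection, so $w_{I_1}$ is the longest element $w_0$ of $W$. Hence:

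(a) *for some $n$, braid moves transform the $n$-th power of a reduced word for $w$ into a word which begins with a reduced word for $w_0$.*

In view of 0.1(a) we may work with this $w$. Set
$$\tilde G=\{(g,xB)\in G\times\mathcal B;\ x^{-1}gx\in B\},\qquad Y=\{(g,xB)\in\tilde G;\ g\in BwB\}.$$
Let $\tau:\tilde G\to T$ send $(g,xB)$ to the image of $x^{-1}gx$ in $B/U=T$. Write $\tilde G_t$ and $Y_t$ for the fibres of $\tilde G$ and $Y$ over $t$. Then $\tilde G_t=G\times^B tU$ is a bundle of affine spaces over $\mathcal B$.

A character $\lambda$ of $T$ defines a line bundle $L_\lambda=G\times^B\lambda$ on $\mathcal B$, and $\lambda\mapsto c_1(L_\lambda)$ extends to a ring homomorphism $S\to H^*(\mathcal B)$. If $X$ is a variety over $\mathcal B$, we say that $f\in S$ *vanishes on $X$* when its image in $H^*(X)$ is zero.

**1.2.** We show:

(a) *$Y_t$ is smooth for every $t\in T$.*

Let $\mathfrak g,\mathfrak b$ be the Lie algebras of $G,B$. Let $g\in BwB$ and $A=\mathrm{Ad}(g)$. We first prove that
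$$\sum_{i=0}^nA^i\mathfrak b=\mathfrak g.\tag{b}$$
A *gallery* of type $s_1\cdots s_m$ is a sequence $B_0,\dots,B_m$ of Borel subgroups in which $B_{i-1},B_i$ are in relative position $s_i$, a simple reflection. Call $\sum_i\mathrm{Lie}\,B_i$ its *span*. A gallery of reduced type lies in one apartment and crosses each wall at most once. So every root of $B_i$ is a root of $B_0$ or of $B_m$, and the span is $\mathrm{Lie}\,B_0+\mathrm{Lie}\,B_m$. A braid move replaces one segment of reduced type by another with the same ends, and therefore preserves the span of any gallery.

Consecutive terms of $B,gBg^{-1},\dots,g^nBg^{-n}$ are in relative position $w$. Joining them by galleries of reduced type gives a gallery whose span is the left side of (b). By 1.1(a), braid moves turn it into a gallery containing two opposite Borel subgroups. This proves (b).

Now let $\mu:G\times BwB\to G$ be the map $(x,g)\mapsto xgx^{-1}$. After right translation by $g^{-1}$, the image of $d\mu$ at $(1,g)$ contains $(1-A)\mathfrak g+\mathfrak b$. This subspace is $A$-stable, since it contains $(1-A)\mathfrak g$. By (b) it equals $\mathfrak g$. Being $G$-equivariant, $\mu$ is therefore smooth. Its base change along $\tilde G_t\to G$ is the action map $G\times Y_t\to\tilde G_t$. Since $\tilde G_t$ is smooth, (a) follows.

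**1.3.** Next we show:

(a) *if $f\in S^d$ vanishes on one $Y_t$, then it vanishes on every $Y_t$.*

For $v\in W$, with representative $\dot v$, let $Y^v$ be the part of $Y$ lying over the Schubert cell $BvB/B$. Write the points of this cell as $y\dot vB$, with $y$ in the usual subgroup $U_v$ of $U$. A point of $\tilde G$ over the cell is then uniquely of the form
$$(y\dot v\,tu\,\dot v^{-1}y^{-1},\ y\dot vB),\qquad y\in U_v,\ t\in T,\ u\in U,$$
and its image under $\tau$ is $t$. The set $BwB$ is stable under conjugation by $y$ and under left multiplication by $\dot vt\dot v^{-1}\in T$. So our point lies in $Y$ exactly when $\dot vu\dot v^{-1}\in BwB$, a condition which does not involve $t$. Thus $\tau:Y^v\to T$ is the projection of a product, and its direct images with compact support are constant sheaves.

Local systems are closed under kernels, cokernels and extensions. The long exact sequences of the stratification $Y=\bigsqcup_vY^v$ therefore show that each $\mathcal H^i=R^i(\tau|_Y)_!\mathbf Q_l$ is a local system on $T$.

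Cup product with $f$ gives morphisms $\mathcal H^i\to\mathcal H^{i+2d}$. On the stalks at $t$ they are cup product with $f$ on $H^*_c(Y_t)$. As $T$ is connected, if they are zero at one $t$ they are zero at every $t$. By 1.2(a) and Poincaré duality, $f$ acts as zero on $H_c^*(Y_t)$ if and only if $f$ vanishes on $Y_t$. This proves (a).

**1.4.** We can now prove the criterion on which Theorem 0.6 rests.

(a) *The class of $t\in T$ meets $BwB$ if and only if $P_t$ does not vanish on $Y_1$.*

By 1.3(a) we may replace $Y_1$ by $Y_t$.

Let $D_0\subset tU$ be the orbit of $t$ under conjugation by $U$. It is smooth and $B$-stable. It is closed, being an orbit of a unipotent group on an affine variety. The centralizer of $t$ in $U$ contains the root subgroups for $\Phi_t\cap\Phi^+$, so $\dim D_0\le\dim U-\nu_t$. On the other hand the tangent space of $D_0$ at $t$ contains $(\mathrm{Ad}(t^{-1})-1)\,\mathrm{Lie}\,U$, which has dimension $\dim U-\nu_t$. Hence the normal space to $D_0$ in $tU$ at $t$ is the $T$-module $\bigoplus_{\alpha\in\Phi_t\cap\Phi^+}\mathfrak g_\alpha$.

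Let $D=G\times^BD_0$, a smooth closed subvariety of $\tilde G_t$. The map
$$i:G/T\to\tilde G_t,\qquad xT\mapsto(xtx^{-1},xB)$$
induces an isomorphism in cohomology, because both varieties are bundles of affine spaces over $\mathcal B$. It factors through $D$, and the normal bundle of $D$ pulls back to $\bigoplus_{\alpha\in\Phi_t\cap\Phi^+}L_\alpha$. The self-intersection formula gives $i^*[D]=i^*P_t$. So $[D]=P_t$ in $H^*(\tilde G_t)$, and $P_t$ vanishes on $\tilde G_t-D$.

For $(g,xB)\in D$ the element $g$ is conjugate to $t$. Thus, if the class of $t$ misses $BwB$, then $Y_t\subset\tilde G_t-D$ and $P_t$ vanishes on $Y_t$.

Conversely, suppose that $g=xtx^{-1}\in BwB$. The points $(g,xhB)$ with $h\in Z(t)$ form a copy of the flag variety of $Z(t)$ inside $Y_t$. On this copy $P_t$ is, up to sign, the Euler class, whose degree is $|W_t|\ne0$. This proves (a).

**1.5.** Let $u$ belong to a unipotent class $\gamma$, and put $d=\dim\mathcal B_u$. We use the following standard facts (see [BM], [Ca, 5.10], [L5, 2.2]).

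(a) *We have $\dim Z(u)=r+2d$. The lowest degree in which $\rho_\gamma$ occurs in $S$ is $d$. The map $S^d\to H^{2d}(\mathcal B_u)$ is $W$-equivariant, and its image is isomorphic to $\rho_\gamma$.*

We prove Theorem 0.6. Choose $u\in\gamma_C\cap BwB$ and apply (a). Since $\rho_{\gamma_C}\cong E_t$, we have $d=\nu_t$. Hence
$$\dim Z(t)=r+2d=\dim Z(u)=d_C.$$
The module $E_t$ is the only copy of $\rho_{\gamma_C}$ in $S^d$, so it maps injectively to $H^{2d}(\mathcal B_u)$. In particular $P_t$ does not vanish on $\mathcal B_u$. As $\{u\}\times\mathcal B_u\subset Y_1$, it does not vanish on $Y_1$. By 1.4(a) the class of $t$ meets $BwB$, so it is $C$-small. ∎

## 2. Classical groups

**2.1.** By Theorem 0.6, to prove the existence statement of Theorem 0.5 it suffices to find $K$ with $E_K\cong\rho_{\gamma_C}$. The labels of the classes $\gamma_C$ and the Springer correspondence are the same in good characteristic as over $\mathbf C$. So in this section and in 3.1 we may work over $\mathbf C$. The following case of [LS] holds in all types.

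(a) *If $\gamma$ is an even class and $K$ is the set of simple roots labelled $0$ in its weighted Dynkin diagram, then $\rho_\gamma\cong E_K$.*

Indeed, $\gamma$ is the Richardson class of the standard parabolic subgroup $Q$ of type $K$. For $u\in\gamma$ in the unipotent radical of $Q$ we have $\dim\mathcal B_u=\nu_K$ and $Q/B\subset\mathcal B_u$. On $Q/B$ the class $P_K$ is, up to sign, the Euler class, so it is nonzero. Now apply 1.5(a).

In type $A$ the class $\gamma_C$ is regular. In type $C$ all its Jordan blocks have even size [L2, 3.7]. In both cases $\gamma_C$ is even, and (a) applies.

**2.2.** Let $G$ have type $B_n$ or $D_n$. Then $C$ consists of signed permutations whose cycles are all negative, of lengths $p_1\ge\dots\ge p_\sigma\ge1$. In type $D$ the number $\sigma$ is even. Put $m=\sigma$, except in type $B$ with $\sigma$ even, where we put $m=\sigma+1$ and $p_m=0$. By [L2, 3.8, 3.9] (see also [L4, 1.4]), the Jordan type $\lambda_1\ge\dots\ge\lambda_m$ of $\gamma_C$ is obtained from the sequence
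$$2p_1+1,\ 2p_2-1,\ 2p_3+1,\ \dots\qquad(m\text{ terms})\tag{a}$$
by replacing each pair of consecutive terms of the form $(2p-1,2p+1)$ by $(2p,2p)$.

We recall the rule for the Springer representation ([L1, §13], [Ca, 13.3]). Among the numbers $\lambda_i+m-i$, write the odd ones as $2a_j+1$ and the even ones as $2b_j$, in decreasing order. Subtract the staircase $(\dots,2,1,0)$ from each of $(a_j)$ and $(b_j)$. The resulting pair of partitions labels the representation. In type $D$ the order of the pair is immaterial.

A replacement as above only interchanges two of the numbers $\lambda_i+m-i$, so we may apply the rule directly to (a). The numbers then alternate in parity, and we find $\rho_{\gamma_C}=[\xi,\eta]$, where
$$\begin{aligned}&\xi=(p_1,p_3,\dots),&&\eta=(p_2,p_4,\dots)&&\text{in type }B,\\&\xi=(p_1+1,p_3+1,\dots),&&\eta=(p_2-1,p_4-1,\dots)&&\text{in type }D.\end{aligned}$$

**2.3.** Let $x_1,\dots,x_n$ be the usual coordinates. For a set $X$ of these variables put
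$$\delta(X)=\prod_{x_i,x_j\in X,\ i<j}(x_i^2-x_j^2),\qquad\delta'(X)=\delta(X)\prod_{x_i\in X}x_i .$$
These are the products of the positive roots of $D_{|X|}$ and of $B_{|X|}$. Divide the variables into blocks $X_j$ and $X'_j$ whose sizes are the column lengths of $\xi$ and of $\eta$. The irreducible $W(B_n)$-module $[\xi,\eta]$ is spanned by the translates of
$$f=\prod_j\delta(X_j)\prod_j\delta'(X'_j),$$
and it remains irreducible on $W(D_n)$ when $\xi\ne\eta$ [Ca, 11.4]. In type $D$ we do have $\xi\ne\eta$, since $\xi_1>\eta_1$.

Let $q_j=|\{i;\ p_i\ge j\}|$, so that $q_1=\sigma$. By 2.2, $f$ has one factor $\delta(X)\delta'(X')$ with $|X|=\lceil q_j/2\rceil$ and $|X'|=\lfloor q_j/2\rfloor$ for each $j\ge2$. The rest of $f$ is the product of the positive roots of
$$\Psi=D_{\lceil\sigma/2\rceil}+B_{\lfloor\sigma/2\rfloor}\ \text{ in type }B,\qquad\Psi=D_{\sigma/2}+D_{\sigma/2}\ \text{ in type }D.$$
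Choose $K$ so that
$$\Phi_K=\Psi+A_{q_2-1}+A_{q_3-1}+\cdots,$$
where $A_0,B_0,D_1$ are empty. Such a subset of $\Delta$ exists: place the two summands of $\Psi$ on the first and on the last variables, and the summands of type $A$ in between.

The product of the positive roots of $A_{q-1}$ is, up to sign, the Vandermonde determinant in $q$ variables. Take its Laplace expansion along the columns with even exponents. This writes it as a signed sum of products $\delta(X)\delta'(X')$ with $|X|=\lceil q/2\rceil$ and $|X'|=\lfloor q/2\rfloor$. Hence $P_K$ is a linear combination of translates of $f$. By irreducibility, $E_K=[\xi,\eta]=\rho_{\gamma_C}$. This proves Theorem 0.5 for classical groups.

## 3. Exceptional groups

**3.1.** In types $G_2,F_4,E_6,E_7,E_8$ there are $3,9,5,12,30$ elliptic classes. The classes $\gamma_C$ are listed in [L2, 4.3] and [L4, §2]; we use their Bala–Carter names, as in [Ca, 13.1]. Thirty of them are even, and so are settled by 2.1(a). These are

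- the $2,4,3,6,11$ distinguished classes;
- $B_3$ in $F_4$;
- $A_3+A_2+A_1$ in $E_7$;
- $D_7(a_1)$ and $D_5+A_2$ in $E_8$.

The excluded class $C$ has $\gamma_C=D_5(a_1)+A_2$. The other 28 classes appear in the table below. The nodes of $\Delta$ are numbered as in Bourbaki, with $0$ for the lowest root. The symbol $a_b$ denotes a representation of dimension $a$ which first occurs in $S^b$.

| $G$ | $\gamma_C$ | $\rho_{\gamma_C}$ | $\Delta-K$ | type of $K$ |
|---|---|---|---|---|
| $G_2$ | $\tilde A_1$ | $2_2$ | 2 | $A_1+\tilde A_1$ |
| $F_4$ | $C_3$ | $8_3$ | 0, 3, 4 | $A_2$ |
| | $C_3(a_1)$ | $16_5$ | 1, 4 | $B_2+A_1$ |
| | $\tilde A_2+A_1$ | $6_6$ | 2 | $A_2+\tilde A_2$ |
| | $A_1+\tilde A_1$ | $9_{10}$ | 1 | $C_3+A_1$ |
| $E_6$ | $A_5$ | $15_4$ | 2, 3, 5 | $4A_1$ |
| | $2A_2+A_1$ | $10_9$ | 4 | $3A_2$ |
| $E_7$ | $D_6$ | $35_4$ | 1, 2, 4, 6 | $4A_1$ |
| | $D_6(a_2)$ | $280_8$ | 2, 4, 6 | $A_3+2A_1$ |
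| | $A_5+A_1$ | $70_9$ | 3, 5 | $3A_2$ |
| | $D_4+A_1$ | $84_{12}$ | 2, 4 | $2A_3$ |
| | $4A_1$ | $15_{28}$ | 2 | $A_7$ |
| $E_8$ | $E_7$ | $84_4$ | 1, 3, 4, 6, 8 | $4A_1$ |
| | $D_7$ | $400_7$ | 4, 6, 8 | $A_2+4A_1$ |
| | $E_7(a_2)$ | $1344_8$ | 1, 3, 6, 8 | $A_3+2A_1$ |
| | $E_6+A_1$ | $448_9$ | 2, 4, 7 | $3A_2$ |
| | $A_7$ | $1400_{11}$ | 4, 8 | $A_3+A_2+2A_1$ |
| | $D_6$ | $972_{12}$ | 1, 3, 6 | $2A_3$ |
| | $E_7(a_5)$ | $7168_{17}$ | 3, 8 | $A_5+2A_1$ |
| | $D_6(a_2)$ | $4200_{18}$ | 1, 6 | $D_4+A_3$ |
| | $E_6(a_3)+A_1$ | $3150_{18}$ | 2, 7 | $A_5+A_2$ |
| | $A_5+A_1$ | $2016_{19}$ | 4 | $A_5+A_2+A_1$ |
| | $A_4+A_3$ | $420_{20}$ | 5 | $2A_4$ |
| | $2A_3$ | $840_{26}$ | 6 | $D_5+A_3$ |
| | $D_4+A_1$ | $700_{28}$ | 1, 3 | $A_7$ |
| | $A_3+A_2+A_1$ | $1400_{29}$ | 3 | $A_7+A_1$ |
| | $2A_2+2A_1$ | $175_{36}$ | 2 | $A_8$ |
| | $4A_1$ | $50_{56}$ | 1 | $D_8$ |

In each row $E_K\cong\rho_{\gamma_C}$. This is a statement about Weyl group characters, and we quote it from the tables in the last section of Sommers' paper [So]. His duality map [So, §6] sends the regular nilpotent orbit of the subalgebra with root system $\Phi_K$ to the orbit whose Springer representation is $j_{W_K}^W(\mathrm{sgn})$. Each row above is one tabulated value of that map. (The same sets $K$ occur among those listed in [L3, 2.3].)

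Two conventions matter in reading [So]. First, when a type in $E_7$ or $E_8$ has two conjugacy classes of subsystems, ours is the one which is not a Levi subsystem. Second, [So] names the resulting orbit in the dual group, which in $G_2$ and $F_4$ exchanges long and short reflections. This exchange fixes $2_2,16_5,6_6,9_{10}$, so it affects only the row $C_3$. That row is the entry $\tilde A_2\mapsto C_3$ of [So].

Together with Theorem 0.6, this proves the existence statement of Theorem 0.5 in all types.

**3.2.** Finally let $C$ be the excluded class, for which $d_C=46$. By Theorem 0.6 it is enough to show that no $\mathcal S_K$ contains a $C$-small class. Suppose that $\Phi_t=\Phi_K$ and that the class of $t$ is $C$-small. Then $\nu_K=19$.

The components of $K$ are therefore among $A_1,\dots,A_5,D_4$, which have $1,3,6,10,15,12$ positive roots. As $K$ has rank at most $8$, its type is $A_5+A_2+A_1$ or $D_4+A_3+A_1$. The second cannot be obtained by deleting a node of $\Delta$. So the table gives $E_t\cong\rho_\gamma$, where $\gamma$ is the class $A_5+A_1$.

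The centralizers of elements of $\gamma$ have dimension $46$, and $\gamma\ne\gamma_C$. By 0.1(b), neither $\gamma$ nor any other class in its closure $\bar\gamma$ meets $BwB$. Thus $Y_1$ is contained in
$$V=\{(g,xB)\in\tilde G_1;\ g\notin\bar\gamma\}.$$
The Springer action makes $S\to H^*(V)$ a $W$-equivariant map, and the $\rho_\gamma$-isotypic summand of the Springer sheaf is supported on $\bar\gamma$ [BM]. So $\rho_\gamma$ does not occur in $H^*(V)$. It follows that $P_t$ vanishes on $V$, hence on $Y_1$. This contradicts 1.4(a) and completes the proof of Theorem 0.5. ∎
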